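\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\UZ}{\mathcal{UZ}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\eps}{\varepsilon}

\title{Log-concavity of the orbit harmonics rings of rook placements}
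\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(\UZ_{n,m,r})$ be the orbit harmonics ring of the placements of at least $r$ non-attacking rooks on an $n\times m$ board. Liu and Zhu conjectured that this graded $\symm_n\times\symm_m$-module is equivariantly log-concave. We prove a strong form of their conjecture, for every $r$ and in every degree, whenever one side of the board is at least twice as long as the other. For arbitrary boards we prove the conjecture in degrees up to $(\min\{n,m\}+1)/4$, and we prove its numerical consequence in all degrees: the Hilbert function of $R(\UZ_{n,m,r})$ is always strictly log-concave.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ZZZ$ be a finite set of points in a complex affine space. Filter the algebra of functions on $\ZZZ$ by polynomial degree. The associated graded algebra is the \emph{orbit harmonics ring} $R(\ZZZ)$. If a linear group $G$ permutes $\ZZZ$, then $R(\ZZZ)$ is a graded version of the permutation module $\CC[\ZZZ]$. The construction originates with Kostant~\cite{Kostant}.

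Rhoades~\cite{Rhoades} applied it to the locus $\symm_n$ of permutation matrices. He showed that $\dim R(\symm_n)_d$ counts the permutations whose longest increasing subsequence has length $n-d$. Chen~\cite{Chen} had conjectured that these numbers are log-concave. This was recently proved by Xia~\cite{Xia} for very large $n$ and by Y.~Li~\cite{YLi} for all $n$.

The group action suggests a stronger question. Following \cite{GPY,MMPR}, a graded $G$-module $V$ is \emph{equivariantly log-concave in degree $d$} if there is a $G$-equivariant surjection
\begin{equation}
V_d\otimes V_d\twoheadrightarrow V_{d-1}\otimes V_{d+1},
\end{equation}
where $G$ acts diagonally. It is \emph{strongly equivariantly log-concave} if $V_i\otimes V_j$ surjects onto $V_{i-1}\otimes V_{j+1}$ for all $1\le i\le j$. Rhoades conjectured that $R(\symm_n)$ is $\symm_n\times\symm_n$-equivariantly log-concave in every degree. Novak and Rhoades~\cite{NR} had earlier proposed a version with one copy of $\symm_n$.

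This paper concerns the rook placement loci of Liu and Zhu~\cite{LZ}. For positive integers $n,m$ and $0\le r\le\min\{n,m\}$, let $\UZ_{n,m,r}$ be the set of $n\times m$ zero-one matrices that have at least $r$ ones, no two in a common row or column. The group $\symm_n\times\symm_m$ permutes rows and columns, and $\UZ_{n,n,n}=\symm_n$. Liu and Zhu found a presentation, a monomial basis and the graded character of $R(\UZ_{n,m,r})$, and they extended Rhoades's conjecture as follows.

\begin{conjecture}[{\cite[Conjecture 6.1]{LZ}}]\label{conj:LZ}
The graded $\symm_n\times\symm_m$-module $R(\UZ_{n,m,r})$ is equivariantly log-concave in every degree.
\end{conjecture}

They verified this by computer for $n\le 8$ and $m\le 10$. For $r=0$ the ring has a basis of matchings of $K_{n,m}$ which is permuted by the group. That case follows from S.~Li's equivariant version~\cite{SLi} of an injection of Krattenthaler~\cite{Kratt}. It also covers the degrees $d\le\min\{n,m\}-r$, in which the ring does not yet depend on $r$. Beyond those degrees the conjecture is a family of inequalities between sums of Kronecker coefficients, and we know of no earlier general result. We prove the following.

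\begin{itemize}
\item If $n\ge 2m$ or $m\ge 2n$, then $R(\UZ_{n,m,r})$ is strongly equivariantly log-concave for every $r$ (Theorem~\ref{thm:long}). So Conjecture~\ref{conj:LZ} is true for all such boards.
\item For all $n,m,r$, Conjecture~\ref{conj:LZ} is true in the degrees $d\le(\min\{n,m\}+1)/4$. In any degree $d$, it is true on the isotypic components indexed by pairs $(\kappa,\rho)$ with $\kappa_2\le n-2d$ and $\rho_2\le m-2d$ (Theorem~\ref{thm:low}). This includes the corresponding range of Rhoades's conjecture.
\item For all $n,m,r$ and all $d\ge1$, the graded pieces $R_d$ of $R(\UZ_{n,m,r})$ satisfy
\begin{equation}\label{eq:numerical}
(\dim R_d)^2\ \ge\ \Big(1+\frac1{\min\{n,m\}}\Big)\dim R_{d-1}\cdot\dim R_{d+1}
\end{equation}
(Theorem~\ref{thm:hilb}). Chen's conjecture is the case $n=m=r$.
\end{itemize}
We do not settle the equivariant statement in high degrees when the two sides differ by a factor less than two. In particular, Rhoades's conjecture remains open in general.

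The equivariant results come from a closed formula for the character of the tensor square of the ring. The formula has signs. For long boards we remove them by factoring out a second, different, tensor product of modules. The proof of \eqref{eq:numerical} builds on the Markov chain coupling of Y.~Li. That coupling uses an identity which acquires an extra term when $r<\min\{n,m\}$, and we compensate by changing the boundary data during the comparison.

Section~\ref{sec:background} collects the tools we quote. Section~\ref{sec:hilb} treats the Hilbert series. Section~\ref{sec:square}, which does not depend on Section~\ref{sec:hilb}, computes the tensor square. Section~\ref{sec:module} proves the equivariant theorems, and Section~\ref{sec:conclusion} describes what is left.

\section{Background}\label{sec:background}

\subsection{Partitions and lattice inequalities}
We regard a partition $\lambda$ as an infinite sequence ending in zeros, and also as a Young diagram. Let $\ee_i$ be the $i$-th unit vector. For integer vectors, $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Let $f^{\lambda/\nu}$ be the number of standard Young tableaux of skew shape $\lambda/\nu$, and put
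\[
F_\nu(\lambda):=\frac{f^{\lambda/\nu}}{|\lambda/\nu|!}.
\]
We set $F_\nu(\lambda)=0$ unless $\nu$ and $\lambda$ are partitions with $\nu\subseteq\lambda$.

Lam, Postnikov and Pylyavskyy~\cite[Theorem 5]{LPP} proved that, for any two skew shapes, the difference $s_{(\lambda\vee\lambda')/(\nu\vee\nu')}\,s_{(\lambda\wedge\lambda')/(\nu\wedge\nu')}-s_{\lambda/\nu}\,s_{\lambda'/\nu'}$ is Schur-positive. (Primes never denote conjugation in this paper.) The exponential specialization turns this into
\begin{equation}\label{eq:LPP}
F_\nu(\lambda)\,F_{\nu'}(\lambda')\le F_{\nu\vee\nu'}(\lambda\vee\lambda')\,F_{\nu\wedge\nu'}(\lambda\wedge\lambda').
\end{equation}
We also need Daykin's inequality, a special case of the four functions theorem~\cite{AD}. For finite sets $S,S'\subseteq\ZZ^\ell$, it states that
\begin{equation}\label{eq:daykin}
|S|\cdot|S'|\le|\{y\vee y':y\in S,\,y'\in S'\}|\cdot|\{y\wedge y':y\in S,\,y'\in S'\}|.
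\end{equation}

\subsection{Symmetric functions}
Our reference is \cite{Macdonald}. We use two alphabets $X,Y$ and plethystic notation. Thus $Z\mapsto p_j[Z]$ respects sums, differences and products, fixes $1$, and raises every auxiliary variable to its $j$-th power. For $Z$ without constant term, define
\[
\Omega[Z]:=\sum_{j\ge0}h_j[Z]=\exp\sum_{j\ge1}\frac{p_j[Z]}{j},
\qquad
K[Z]:=\sum_\lambda p_\lambda[Z]=\prod_{j\ge1}\frac1{1-p_j[Z]}.
\]
The series $K$ is Schur-positive, since $\sum_{\lambda\vdash t}p_\lambda$ is the Frobenius image of $\symm_t$ acting on itself by conjugation. The Cauchy identity reads $\Omega[ZZ']=\sum_\sigma s_\sigma[Z]s_\sigma[Z']$. We abbreviate
\[
\Xb:=X-1,\qquad \Yb:=Y-1.
\]

For a partition $\sigma$ and any $k\in\ZZ$, define $s_{(k,\sigma)}$ by the Jacobi--Trudi determinant of the sequence $(k,\sigma_1,\sigma_2,\dots)$. Expansion along the first row gives Bernstein's formula \cite[I.5, Example 29]{Macdonald}
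\begin{equation}\label{eq:bernstein}
\sum_{k\in\ZZ}s_{(k,\sigma)}[X]=\Omega[X]\,s_\sigma[\Xb].
\end{equation}

\begin{lemma}\label{lem:straighten}
Either $s_{(k,\sigma)}=0$, or $s_{(k,\sigma)}=\pm s_\kappa$ for a partition $\kappa$. In the second case, if $(k,\sigma)$ is not itself a partition, then $\kappa_2>k$.
\end{lemma}
\begin{proof}
Sort the rows of the determinant. If it is nonzero, it equals $\pm s_\kappa$, where $\kappa_1-1,\kappa_2-2,\dots$ is the strictly decreasing rearrangement of $k-1,\sigma_1-2,\sigma_2-3,\dots$. If $k<\sigma_1$, then $k-1$ is not the largest term, so $\kappa_2-2\ge k-1$.
\end{proof}

\subsection{Representation theory}
The Frobenius map $\Frob$ sends the irreducible $\symm_n\times\symm_m$-module $V^\kappa\otimes V^\rho$ to $s_\kappa[X]s_\rho[Y]$. It sends a tensor product with the diagonal action to the \emph{Kronecker product} $*$, taken in both alphabets. The elements $p_\lambda[X]p_\mu[Y]/z_\lambda z_\mu$ are orthogonal idempotents for $*$. We extend $*$ bilinearly over the auxiliary variables.

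We write $\Phi\le\Psi$ if $\Psi-\Phi$ is a nonnegative combination of the $s_\kappa[X]s_\rho[Y]$. An equivariant surjection $V\twoheadrightarrow W$ exists exactly when $\Frob(W)\le\Frob(V)$. The part of a series of degree $n$ in $X$ and degree $m$ in $Y$ is its part of \emph{bidegree} $(n,m)$.

\subsection{The rook placement rings}
From now on we write
\[
R:=R(\UZ_{n,m,r}),\qquad N:=n+m-r,\qquad a:=m-r,\qquad b:=n-r,
\]
so that $n=N-a$ and $m=N-b$. The only fact about $R$ that we use is its character. By \cite[Theorem 5.4]{LZ}, we have $R_d=0$ for $d>\min\{n,m\}$, and for smaller $d$ one obtains $\Frob(R_d)$ from
\[
\sum_{\sigma\vdash d}(s_\sigma h_{n-d})[X]\,(s_\sigma h_{m-d})[Y]
\]
by keeping the terms $s_\kappa[X]s_\rho[Y]$ with $\kappa_1,\rho_1\le N-d$. We restate this with skew shapes.

\begin{lemma}\label{lem:character}
For every $d\ge0$,
\[
\Frob(R_d)=\sum_{\lambda\vdash N,\ \lambda_1=N-d}s_{\lambda/(a)}[X]\,s_{\lambda/(b)}[Y].
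\]
In particular, $R_d\ne0$ if and only if $N-d\ge\max\{a,b,1\}$.
\end{lemma}
\begin{proof}
Put $k=N-d$. Both sides vanish if $k<\max\{a,b\}$. Otherwise, by Pieri's rule, the terms of $s_\sigma h_{n-d}$ that are kept are the $s_\kappa$ with $\kappa\vdash n$ and $k\ge\kappa_1\ge\sigma_1\ge\kappa_2\ge\sigma_2\ge\cdots$. There are none if $\sigma_1>k$. If $\sigma_1\le k$, they add up to $s_{\lambda/(a)}$ for $\lambda=(k,\sigma)$. The second factor is treated in the same way.
\end{proof}

\section{Hilbert series}\label{sec:hilb}

For $k\ge1$ and $d\ge0$, let $\PPP_{k,d}$ be the set of partitions with $k$ boxes in the first row and $d$ boxes below it. In subscripts and superscripts we write $a$ for the one-row shape $(a)$. Define
\[
Z(k,d):=\sum_{\lambda\in\PPP_{k,d}}F_a(\lambda)F_b(\lambda).
\]
Lemma~\ref{lem:character} gives
\begin{equation}\label{eq:dimZ}
\dim R_d=n!\,m!\,Z(N-d,d)\qquad(0\le d<N).
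\end{equation}
We will write ratios of neighboring values of $Z$ as expectations, and compare the expectations by couplings. Until Theorem~\ref{thm:hilb}, $a$ and $b$ may be any nonnegative integers.

\subsection{Removal and addition rates}
For partitions $\nu\subseteq\lambda$, let
\[
D_i^\nu(\lambda):=\frac{F_\nu(\lambda-\ee_i)}{F_\nu(\lambda)},\qquad
U_i^\nu(\lambda):=\frac{F_\nu(\lambda+\ee_i)}{F_\nu(\lambda)}.
\]
The totals below the first row are $D^\nu:=\sum_{i\ge2}D^\nu_i$ and $U^\nu:=\sum_{i\ge2}U_i^\nu$. With $F_{-1}=0$, they satisfy
\begin{equation}\label{eq:sumrules}
D^\nu(\lambda)=|\lambda/\nu|-D_1^\nu(\lambda),\qquad
U^b(\lambda)=1+\frac{F_{b-1}(\lambda)}{F_b(\lambda)}-U_1^b(\lambda).
\end{equation}
The first identity sorts tableaux by the position of their largest entry. For the second, write $F_b(\lambda)=\langle s_\lambda,h_be^{p_1}\rangle$ using the Hall inner product. Multiplication by $p_1$ is adjoint to $\partial/\partial p_1$, so
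\[
\sum_{i\ge1}F_b(\lambda+\ee_i)=\langle p_1s_\lambda,h_be^{p_1}\rangle=\langle s_\lambda,(h_b+h_{b-1})e^{p_1}\rangle=F_b(\lambda)+F_{b-1}(\lambda).
\]

For $\eps\in\{0,1\}$, write $\lambda'\le_\eps\lambda$ if $\lambda'_i\le\lambda_i+\eps$ for all $i$. Row $i$ is \emph{tight} if $\lambda'_i=\lambda_i+\eps$.

\begin{lemma}\label{lem:rates}
Let $\lambda/\nu$ and $\lambda'/\nu'$ be skew shapes with $\lambda'\le_\eps\lambda$ and $\nu'\le_\eps\nu$.
\begin{enumerate}
\item If $\lambda'_i=\lambda_i+\eps$, then $D_i^{\nu'}(\lambda')\ge D_i^\nu(\lambda)$ and $U_i^{\nu'}(\lambda')\le U_i^\nu(\lambda)$.
\item If $\lambda'_1=\lambda_1+\eps$, then $D^\nu(\lambda)-D^{\nu'}(\lambda')\ge|\lambda/\nu|-|\lambda'/\nu'|$.
\item If $\lambda'_1=\lambda_1+\eps$, $\nu=(b)$ and $\nu'=(b+\eps)$, then $U^{b+\eps}(\lambda')\ge U^b(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\eps=0$. Apply \eqref{eq:LPP} to $(\lambda-\ee_i)/\nu$ and $\lambda'/\nu'$, and then to $\lambda/\nu$ and $(\lambda'+\ee_i)/\nu'$. This gives
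\begin{align*}
F_\nu(\lambda-\ee_i)F_{\nu'}(\lambda')&\le F_\nu(\lambda)F_{\nu'}(\lambda'-\ee_i),\\
F_\nu(\lambda)F_{\nu'}(\lambda'+\ee_i)&\le F_\nu(\lambda+\ee_i)F_{\nu'}(\lambda'),
\end{align*}
which is (1). If one of the shapes on the left is not a skew shape, the inequality is trivial. In the setting of (3), the shapes $\lambda/(\nu-\ee_1)$ and $\lambda'/\nu'$ likewise give
\begin{equation}\label{eq:inner}
F_{\nu-\ee_1}(\lambda)F_{\nu'}(\lambda')\le F_\nu(\lambda)F_{\nu'-\ee_1}(\lambda').
\end{equation}

If $\eps=1$, add the same very long column to $\lambda$ and $\nu$. This changes none of the values of $F$ displayed above, and the new shapes contain $\lambda'$ and $\nu'$ with equality in the relevant row. So (1) and \eqref{eq:inner} hold in this case too. Parts (2) and (3) follow from \eqref{eq:sumrules}, \eqref{eq:inner} and the case $i=1$ of (1).
\end{proof}

\subsection{Couplings}
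Let $0\le b\le k$, and let $\nu\subseteq(k,1^d)$ have at most one box below its first row. Every member of $\PPP_{k,d}$ contains both $\nu$ and $(b)$. Let $\pi^{\nu,b}_{k,d}$ be the probability measure on $\PPP_{k,d}$ proportional to $F_\nu(\lambda)F_b(\lambda)$.

For probability measures on partitions, write $\pi'\le_\eps\pi$ if there is a random pair $(\lambda',\lambda)$ with marginals $\pi'$ and $\pi$ such that $\lambda'\le_\eps\lambda$ always holds. This relation is preserved by convex combinations of the measures $\pi'$. Gluing two couplings shows that $\pi''\le_0\pi'\le_1\pi$ implies $\pi''\le_1\pi$.

The relation $\le_1$ and the method of the next proof are those used by Y.~Li~\cite{YLi} for the Plancherel measure, following H\"aggstr\"om~\cite{Haggstrom}.

\begin{proposition}\label{prop:coupling}
Let $\eps\in\{0,1\}$ and $d'\le d$, and suppose that both measures below are defined. If $\nu'\le_\eps\nu$ and $\eps+d'-|\nu'|\le d-|\nu|$, then
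\[
\pi^{\nu',\,b+\eps}_{k+\eps,\,d'}\ \le_\eps\ \pi^{\nu,b}_{k,d}.
\]
\end{proposition}
\begin{proof}
If $d'\le1$, then every pair in $\PPP_{k+\eps,d'}\times\PPP_{k,d}$ is related. So assume $d'\ge2$, and put $M=k+d+1$.

Define a Markov chain on $\PPP_{k,d}$ as follows. From $\lambda$, select a row $i\ge2$ with probability $D_i^\nu(\lambda)/M$, and stay put with the remaining probability. If row $i$ is selected, set $\mu=\lambda-\ee_i$ and move to $\mu+\ee_j$, where $j\ge2$ has probability $U^b_j(\mu)/U^b(\mu)$. Here $U^b(\mu)>0$, because a new row can always be started.

Distinct states $\lambda,\tilde\lambda$ are joined by one step exactly when $\mu=\lambda\wedge\tilde\lambda$ lies in $\PPP_{k,d-1}$. In that case the transition probability, multiplied by $F_\nu(\lambda)F_b(\lambda)$, equals
\[
\frac{F_\nu(\mu)\,F_b(\lambda)\,F_b(\tilde\lambda)}{M\,F_b(\mu)\,U^b(\mu)}.
\]
This is symmetric in $\lambda$ and $\tilde\lambda$, so $\pi^{\nu,b}_{k,d}$ is stationary. The chain is irreducible: to move $\lambda$ closer to any other state $\tilde\lambda$, remove a maximal box of $\lambda\setminus\tilde\lambda$ and add a minimal box of $\tilde\lambda\setminus\lambda$. Hence the stationary measure is unique. Define a second chain on $\PPP_{k+\eps,d'}$ in the same way, using $\nu'$, $b+\eps$ and the same $M$.

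We now couple one step of the two chains, starting from $\lambda'\le_\eps\lambda$. Note that row $1$ is always tight. We use the following elementary fact. If one probability vector is at most another on a set $S$ of outcomes, they can be coupled so that the second outcome equals the first whenever the first lies in $S$.

By Lemma~\ref{lem:rates}(1), each tight row is at least as likely to be selected from $\lambda'$ as from $\lambda$. By Lemma~\ref{lem:rates}(2) and the hypothesis on sizes, $\lambda'$ is at least as likely as $\lambda$ to stay put. So we may arrange that, whenever $\lambda$ stays put or selects a tight row, $\lambda'$ does the same. The removals then preserve $\le_\eps$, and $\lambda'$ never moves alone. If only $\lambda$ moves, the box it gains does no harm.

If both move, we have intermediate shapes $\mu'\le_\eps\mu$. At each row $j\ge2$ that is tight for this pair, parts (1) and (3) of Lemma~\ref{lem:rates} give
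\[
\frac{U_j^{b+\eps}(\mu')}{U^{b+\eps}(\mu')}\le\frac{U_j^b(\mu)}{U^b(\mu)}.
\]
So we may arrange that, whenever $\mu'$ gains a box in a tight row, $\mu$ gains a box in the same row. The additions then preserve $\le_\eps$ as well.

We have built a Markov chain on the finite set of related pairs. This set is nonempty, since it contains the pair of hooks. Any stationary measure of the coupled chain has stationary marginals, and is therefore the required coupling.
\end{proof}

Write $\pi_{k,d}:=\pi^{a,b}_{k,d}$. We need to compare $\pi_{k+1,d-1}$ with $\pi_{k,d}$. Proposition~\ref{prop:coupling} does not do this directly, because the term $F_{b-1}/F_b$ in \eqref{eq:sumrules} forced us to raise $b$ together with $k$. We raise $b$ and then lower it again, exchanging the roles of the two factors in between.

\begin{corollary}\label{cor:coupling}
For $k\ge\max\{a,b,1\}$ and $d\ge1$, we have
\[
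\pi_{k,d-1}\le_0\pi_{k,d}\qquad\text{and}\qquad\pi_{k+1,d-1}\le_1\pi_{k,d}.
\]
\end{corollary}
\begin{proof}
The first relation is Proposition~\ref{prop:coupling} with $\eps=0$ and $\nu=\nu'=(a)$.

For the second, sort tableaux by the position of their smallest entry. On $\PPP_{k+1,d}$ this gives $f^{\lambda/(a)}=f^{\lambda/(a+1)}+f^{\lambda/(a,1)}$, where the last term is absent if $a=0$. Thus $\pi^{a,b+1}_{k+1,d}$ is a convex combination of measures $\pi^{\nu',b+1}_{k+1,d}$ with $\nu'\in\{(a+1),(a,1)\}$. Each such $\nu'$ has size $a+1$ and satisfies $\nu'\le_1(a)$. Proposition~\ref{prop:coupling} with $\eps=1$ and $d'=d$ therefore gives
\[
\pi^{a,b+1}_{k+1,d}\le_1\pi_{k,d}.
\]
Now apply Proposition~\ref{prop:coupling} with $\eps=0$, $\nu'=(b)$ and $\nu=(b+1)$, and with $a$ in the role of $b$. It gives
\[
\pi_{k+1,d-1}=\pi^{b,a}_{k+1,d-1}\le_0\pi^{b+1,a}_{k+1,d}=\pi^{a,b+1}_{k+1,d}.
\]
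Gluing the two couplings finishes the proof.
\end{proof}

\subsection{Strict log-concavity}

\begin{proposition}\label{prop:Z}
For $k>\max\{a,b,1\}$ and $d\ge1$,
\[
Z(k,d)^2\ge\Big(1+\frac1{k+d-\max\{a,b\}}\Big)Z(k+1,d-1)\,Z(k-1,d+1).
\]
\end{proposition}
\begin{proof}
By symmetry assume $a\ge b$. Let $\EE_{k,d}$ denote expectation under $\pi_{k,d}$. Removing a box from the first row gives
\[
x(k,d):=\frac{Z(k-1,d)}{Z(k,d)}=\EE_{k,d}\big[D_1^aD_1^b\big].
\]
Row $1$ is tight in both couplings of Corollary~\ref{cor:coupling}. So Lemma~\ref{lem:rates}(1) yields
\begin{equation}\label{eq:x}
x(k+1,d-1)\ge x(k,d)\ge x(k,d+1).
\end{equation}

Next, sum $F_a(\mu)F_b(\lambda)$ over all pairs $\mu\subset\lambda$ with $\mu\in\PPP_{k,d-1}$ and $\lambda\in\PPP_{k,d}$. The two orders of summation give
\[
Z(k,d)\,\EE_{k,d}[D^a]=Z(k,d-1)\,\EE_{k,d-1}[U^b].
\]
Using this for $d$ and for $d+1$, we find
\[
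\frac{Z(k,d)^2}{Z(k+1,d-1)Z(k-1,d+1)}
=\frac{x(k+1,d-1)}{x(k,d+1)}\cdot
\frac{\EE_{k,d-1}[U^b]}{\EE_{k,d}[U^b]}\cdot
\frac{\EE_{k,d+1}[D^a]}{\EE_{k,d}[D^a]}.
\]
The first factor is at least $1$ by \eqref{eq:x}. For the other two, use the first coupling of Corollary~\ref{cor:coupling}. Lemma~\ref{lem:rates}(3) shows that the second factor is at least $1$. Lemma~\ref{lem:rates}(2) shows that $\EE_{k,d+1}[D^a]\ge\EE_{k,d}[D^a]+1$, while $0<\EE_{k,d}[D^a]\le k+d-a$ by \eqref{eq:sumrules}. So the third factor is at least $1+1/(k+d-a)$.
\end{proof}

\begin{theorem}\label{thm:hilb}
Inequality \eqref{eq:numerical} holds for all $n,m,r$ and all $d\ge1$. In particular, the nonzero coefficients of the Hilbert series of $R(\UZ_{n,m,r})$ form a strictly log-concave sequence.
\end{theorem}
\begin{proof}
We may assume $R_{d+1}\ne0$. Then $k=N-d$ exceeds $\max\{a,b,1\}$ by Lemma~\ref{lem:character}. Since $N-\max\{a,b\}=\min\{n,m\}$, the result follows from \eqref{eq:dimZ} and Proposition~\ref{prop:Z}.
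\end{proof}

The order of the term $1/\min\{n,m\}$ cannot be improved. This is seen at $r=0$, where $\dim R_d=\binom nd\binom md d!$, by taking $d$ near $\min\{n,m\}/2$.

\begin{corollary}\label{cor:lis}
Let $0\le a,b\le N$. Choose $w\in\symm_N$ uniformly subject to $w(1)<\dots<w(a)$ and $w^{-1}(1)<\dots<w^{-1}(b)$. The distribution of the length of the longest increasing subsequence of $w$ is strictly log-concave on its support.
\end{corollary}
\begin{proof}
Under the Schensted correspondence, the conditions say that $1,\dots,a$ lie in the first row of the recording tableau and $1,\dots,b$ lie in the first row of the insertion tableau. So the probability of length $k$ is proportional to $Z(k,N-k)$.
\end{proof}

\section{The tensor square and its structure}\label{sec:square}

We now use six auxiliary variables $q,\xi,\eta,q',\xi',\eta'$. The variables $q$ and $q'$ record the degrees in the two factors of $R\otimes R$. The others keep track of the parameters $a$ and $b$.

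\subsection{A generating function}
Define
\[
G:=\Omega\big[X+Y+q(\Xb+\xi)(\Yb+\eta)\big],
\]
and let $G'$ be the same series in the primed variables. In the part of $G$ of bidegree $(n,m)$, add the coefficients of $q^d\xi^u\eta^v$ over all $u\le a$ and $v\le b$. Call the result $\Phi_d$.

\begin{lemma}\label{lem:gf}
We have $\Frob(R_d)\le\Phi_d$ for all $d\ge0$, with equality if $2d\le N$.
\end{lemma}
\begin{proof}
The Cauchy identity gives
\[
G=\sum_\sigma q^{|\sigma|}\,\Omega[X]s_\sigma[\Xb+\xi]\cdot\Omega[Y]s_\sigma[\Yb+\eta].
\]
Let $h_u^\perp$ be the adjoint of multiplication by $h_u$. Replacing $X$ by $X+\xi$ in \eqref{eq:bernstein} gives
\[
\frac{\Omega[X]\,s_\sigma[\Xb+\xi]}{1-\xi}=\sum_{k\in\ZZ}\sum_{u\ge0}\xi^u\,\big(h_u^\perp s_{(k,\sigma)}\big)[X].
\]
Take the coefficient of $\xi^a$ in degree $n$, and do the same for $Y$. We obtain
\[
\Phi_d=\sum_{\sigma\vdash d}\big(h_a^\perp s_{(N-d,\sigma)}\big)[X]\cdot\big(h_b^\perp s_{(N-d,\sigma)}\big)[Y].
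\]
By Lemma~\ref{lem:character}, the terms in which $(N-d,\sigma)$ is a partition add up to $\Frob(R_d)$. If $2d\le N$, there are no other terms. In general each other term is Schur-positive or zero, since the sign from Lemma~\ref{lem:straighten} occurs twice.
\end{proof}

For a series $\phi$ in the six auxiliary variables, let $\langle\phi\rangle_{i,j}$ be the sum of the coefficients of
\[
q^i\,q'^{\,j}\,\xi^u\,\xi'^{\,u'}\eta^v\,\eta'^{\,v'}\qquad\text{over all } u,u'\le a\text{ and } v,v'\le b.
\]
By definition,
\begin{equation}\label{eq:extract}
\Phi_i*\Phi_j\ \text{ is the part of bidegree $(n,m)$ of }\ \langle G*G'\rangle_{i,j}.
\end{equation}

\subsection{Kronecker products}
The next lemma is a plethystic form of a Mehler-type formula. Its proof superimposes two matchings, as in the work of Foata~\cite{Foata} and Foata--Strehl~\cite{FS}. A \emph{scalar} means an integer polynomial in the auxiliary variables.

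\begin{lemma}\label{lem:mehler}
For scalars $A,B,C,A',B',C'$, we have
\begin{multline*}
\Omega[AXY+BX+CY]*\Omega[A'XY+B'X+C'Y]\\
=K[AA'XY]\cdot\Omega\left[\frac{BB'X+CC'Y+(AB'C'+A'BC)XY}{1-AA'XY}\right].
\end{multline*}
\end{lemma}
\begin{proof}
Regard all series as exponential generating functions in the variables $p_j[X]/j$ and $p_j[Y]/j$. Then $*$ multiplies corresponding coefficients. Every series in the statement is a product over $j$, so we may fix $j$. Put
\[
u=p_j[X]/j,\quad v=p_j[Y]/j,\quad\alpha=j\,p_j[A],\quad\beta=p_j[B],\quad\gamma=p_j[C],
\]
and define $\alpha',\beta',\gamma'$ likewise. With $z=\alpha\alpha'uv=p_j[AA'XY]$, the claim becomes
\begin{equation}\label{eq:mehler}
e^{\alpha uv+\beta u+\gamma v}*e^{\alpha'uv+\beta'u+\gamma'v}
=\frac1{1-z}\exp\left(\frac{\beta\beta'u+\gamma\gamma'v+(\alpha\beta'\gamma'+\alpha'\beta\gamma)uv}{1-z}\right).
\end{equation}

The series $e^{\alpha uv+\beta u+\gamma v}$ enumerates rook placements, with weight $\alpha$ for each rook, $\beta$ for each empty row and $\gamma$ for each empty column. So the left side of \eqref{eq:mehler} enumerates pairs of placements on a common board. Such a pair is a bipartite graph on the rows and columns, with edges of two colors, whose components are alternating paths and cycles.

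Paths with both ends at rows, including isolated rows, have generating function $\beta\beta'u/(1-z)$. Paths with both ends at columns give $\gamma\gamma'v/(1-z)$. Paths with one end of each kind give $(\alpha\beta'\gamma'+\alpha'\beta\gamma)uv/(1-z)$, according to the color of their end edges. Cycles, including doubled edges, give $\sum_{\ell\ge1}z^\ell/\ell$. The exponential formula now proves \eqref{eq:mehler}.
\end{proof}

We record two special cases. For scalars $A,T$, let
\[
H(A,T):=\Omega\big[X+(T+A\Xb)Y\big].
\]

\begin{corollary}\label{cor:H}
With $P=Y/(1-AA'XY)$, we have
\[
H(A,T)*H(A',T')=K[AA'XY]\cdot\Omega\big[X+P\,(T+A\Xb)(T'+A'\Xb)\big].
\]
\end{corollary}
\begin{proof}
Take $B=B'=1$, $C=T-A$ and $C'=T'-A'$ in Lemma~\ref{lem:mehler}. The numerator there equals $X(1-AA'XY)+Y(C+AX)(C'+A'X)$.
\end{proof}

\begin{corollary}\label{cor:G}
We have $G*G'=\Omega[X+Y]\cdot K[qq'XY]\cdot\Omega\big[L/(1-qq'XY)\big]$, where
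\begin{align*}
L:={}&q(\Xb+\xi)(\Yb+\eta)+q'(\Xb+\xi')(\Yb+\eta')\\
&+qq'Y(\Xb+\xi)(\Xb+\xi')+qq'X(\Yb+\eta)(\Yb+\eta').
\end{align*}
\end{corollary}
\begin{proof}
Put $x=\xi-1$ and $y=\eta-1$, and define $x',y'$ likewise. Then
\[
G=\Omega[qxy]\cdot\Omega\big[qXY+(1+qy)X+(1+qx)Y\big].
\]
By Lemma~\ref{lem:mehler}, we have $G*G'=K[qq'XY]\cdot\Omega[L_0/(1-qq'XY)]$ with
\begin{align*}
L_0={}&qxy+q'x'y'+(1+qy)(1+q'y')X+(1+qx)(1+q'x')Y\\
&+\big(q+q'+qq'(x+x'+y+y')\big)XY.
\end{align*}
Expanding $(X+Y)(1-qq'XY)+L$ gives the same polynomial.
\end{proof}

\subsection{A cone of unimodal coefficients}
The auxiliary variables enter these formulas only through certain symmetric combinations. Let
\[
\mathcal W:=\{q,\ \xi,\ \eta,\ q\xi,\ q\eta,\ q\xi\eta\}.
\]
For $w\in\mathcal W$, let $w'$ be the same monomial in the primed variables.

\begin{definition}
Let $\CCC$ be the set of nonnegative integer combinations of the products $\prod_{w\in\mathcal W}s_{\lambda(w)}(w,w')$ of two-variable Schur polynomials. A series is \emph{$\CCC$-positive in $X,Y$} if it is a sum of terms $\phi\cdot s_\sigma[X]s_\tau[Y]$ with $\phi\in\CCC$.
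\end{definition}

The elements of $\CCC$ are the characters of polynomial representations of $(\gl_2)^6$, evaluated at the six matrices $\mathrm{diag}(w,w')$. For instance, $1$, $w+w'$ and $ww'$ lie in $\CCC$. Likewise, $\CCC$-positive series are characters of polynomial representations of $(\gl_2)^6\times\gl_\infty\times\gl_\infty$. They are therefore closed under sums, products and Schur functors. In particular, if $Z$ is $\CCC$-positive without constant term, then so are $h_j[Z]$, $\Omega[Z]$ and $K[Z]$. They are also closed under $*$, because Kronecker coefficients are nonnegative.

The operation $\langle\,\cdot\,\rangle_{i,j}$ discards some weights of a representation, so the next lemma is not a formal consequence of $\mathfrak{sl}_2$ theory. It depends on the particular set $\mathcal W$.

\begin{lemma}\label{lem:unimodal}
If $\phi\in\CCC$ and $1\le i\le j$, then $\langle\phi\rangle_{i-1,j+1}\le\langle\phi\rangle_{i,j}$.
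\end{lemma}
\begin{proof}
We may assume that $\phi$ is a single product $\prod_ws_{\lambda(w)}(w,w')$. It is homogeneous in each of the pairs $(q,q')$, $(\xi,\xi')$ and $(\eta,\eta')$. We may assume that its degree in $(q,q')$ is $i+j$. Put $c_\ell=\langle\phi\rangle_{\ell,\,i+j-\ell}$. Exchanging primed and unprimed variables shows that $c_i=c_j$ and $c_{i-1}=c_{j+1}$.

A term of the expanded product is specified by the exponent $t_w$ of $w$ chosen in each factor, where $\lambda(w)_2\le t_w\le\lambda(w)_1$. The bounds on the exponents of $\xi,\xi'$ confine $t_\xi+t_{q\xi}+t_{q\xi\eta}$ to an interval. Those on $\eta,\eta'$ confine $t_\eta+t_{q\eta}+t_{q\xi\eta}$ to an interval. Introduce integers $y_0,\dots,y_6$, determined up to a common translation, by
\begin{gather*}
t_{q\xi}=y_1-y_0,\qquad t_{q\xi\eta}=y_2-y_1,\qquad t_{q\eta}=y_3-y_2,\\
t_q=y_4-y_3,\qquad t_\xi=y_5-y_2,\qquad t_\eta=y_6-y_3.
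\end{gather*}
The two sums above are $y_5-y_0$ and $y_6-y_1$, and the exponent of $q$ is $y_4-y_0$. So every constraint bounds a difference of two coordinates. The set $\Sigma\subseteq\ZZ^7$ of solutions is therefore closed under $\vee$, $\wedge$ and translation by $(1,\dots,1)$.

Let $\Sigma(s,t)$ be the subset on which $y_0=s$ and $y_4=t$. It has $c_{t-s}$ elements. If $y\in\Sigma(1,i)$ and $y'\in\Sigma(0,j+1)$, then $y\wedge y'\in\Sigma(0,i)$ and $y\vee y'\in\Sigma(1,j+1)$. By \eqref{eq:daykin},
\[
c_{i-1}^2=c_{i-1}c_{j+1}\le c_ic_j=c_i^2.\qedhere
\]
\end{proof}

\section{Equivariant log-concavity}\label{sec:module}

In view of \eqref{eq:extract} and Lemma~\ref{lem:unimodal}, we would like the relevant part of $G*G'$ to be $\CCC$-positive in $X,Y$. The obstacle is the minus sign in $\Xb=X-1$ and $\Yb=Y-1$.

\subsection{Long boards}

\begin{lemma}\label{lem:Hpositive}
Let $A$ be a power of $qq'$ (possibly $A=1$), and let $T\in\CCC$. If $n_0\ge2m_0$, then the part of $H(A,T)$ of bidegree $(n_0,m_0)$ is $\CCC$-positive in $X,Y$.
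\end{lemma}
\begin{proof}
By the Cauchy identity and \eqref{eq:bernstein}, this part equals
\[
\sum_{|\sigma|\le m_0}A^{|\sigma|}\,s_{(n_0-|\sigma|,\,\sigma)}[X]\;s_\sigma[Y]\,h_{m_0-|\sigma|}[TY].
\]
Each sequence $(n_0-|\sigma|,\sigma)$ is a partition, because $n_0-|\sigma|\ge m_0\ge\sigma_1$.
\end{proof}

The lemma does not apply to the two factors of $R\otimes R$, which have $A=q$ and $A=q'$. The following identity exchanges them for two factors to which it does apply.

\begin{lemma}\label{lem:refactor}
Let $T,T'$ be scalars and let $P=Y/(1-qq'XY)$. Then
\[
H(q,T)*H(q',T')=\Omega[TT'P]\cdot\Big(H(1,0)*H(qq',\,qT'+q'T)\Big).
\]
\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:H} to both Kronecker products. In each of them $AA'=qq'$, so the series $P$ and the factor $K$ are the same. It remains to observe that
\[
(T+q\Xb)(T'+q'\Xb)=TT'+\Xb\cdot\big(qT'+q'T+qq'\Xb\big).\qedhere
\]
\end{proof}

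\begin{theorem}\label{thm:long}
Suppose that $n\ge2m$ or $m\ge2n$. For every $r$ and all $1\le i\le j$, there is a surjection of $\symm_n\times\symm_m$-modules
\[
R(\UZ_{n,m,r})_i\otimes R(\UZ_{n,m,r})_j\twoheadrightarrow R(\UZ_{n,m,r})_{i-1}\otimes R(\UZ_{n,m,r})_{j+1}.
\]
In particular, Conjecture~\ref{conj:LZ} holds for these boards.
\end{theorem}
\begin{proof}
Transposing the board if necessary, assume $n\ge2m$. We may assume $j+1\le m$, since otherwise the target is zero.

Every $d\le m$ satisfies $2d\le n\le N$, so $\Frob(R_d)=\Phi_d$ by Lemma~\ref{lem:gf}. It also satisfies $d\le n-r=b$. In $G$ the exponent of $\eta$ never exceeds that of $q$. So the bound on the exponent of $\eta$ is automatic in these degrees, and we may set $\eta=\eta'=1$. This turns $G$ and $G'$ into $H(q,T)$ and $H(q',T')$, where
\[
T=1+q\xi,\qquad T'=1+q'\xi'.
\]
By \eqref{eq:extract} and Lemma~\ref{lem:unimodal}, it is enough to show that the part of $H(q,T)*H(q',T')$ of bidegree $(n,m)$ is $\CCC$-positive in $X,Y$.

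We use Lemma~\ref{lem:refactor}. Both of the scalars
\[
TT'=1+(q\xi+q'\xi')+q\xi\cdot q'\xi',\qquad qT'+q'T=(q+q')+qq'(\xi+\xi')
\]
lie in $\CCC$. The series $P=\sum_{\ell\ge0}(qq')^\ell X^\ell Y^{\ell+1}$ is $\CCC$-positive. Hence $\Omega[TT'P]$ is $\CCC$-positive, and it is supported in bidegrees $(u,v)$ with $u\le v$.

To reach bidegree $(n,m)$, its part of bidegree $(u,v)$ is multiplied by the part of $H(1,0)*H(qq',qT'+q'T)$ of bidegree $(n-u,m-v)$. We have
\[
n-u\ge2m-v\ge2(m-v).
\]
By Lemma~\ref{lem:Hpositive}, that part is a Kronecker product of two $\CCC$-positive series. It is therefore $\CCC$-positive, and the theorem follows.
\end{proof}

\subsection{Arbitrary boards}
On a general board we expand in Schur functions of $\Xb$ and $\Yb$, and convert back with \eqref{eq:bernstein}. The same passage between stable and actual multiplicities is used for Kronecker coefficients in \cite{BOR}.

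\begin{theorem}\label{thm:low}
Let $n,m,r$ be arbitrary and let $d\ge1$. Suppose that $\kappa\vdash n$ and $\rho\vdash m$ satisfy
\[
\kappa_2\le n-2d\qquad\text{and}\qquad\rho_2\le m-2d.
\]
Then the multiplicity of $V^\kappa\otimes V^\rho$ in $R_d\otimes R_d$ is at least its multiplicity in $R_{d-1}\otimes R_{d+1}$. In particular, Conjecture~\ref{conj:LZ} holds in degree $d$ whenever $4d\le\min\{n,m\}+1$.
\end{theorem}
\begin{proof}
The polynomial $L$ of Corollary~\ref{cor:G} can be written as
\begin{align*}
L={}&(q+q')\Xb\,\Yb+(q\eta+q'\eta')\Xb+(q\xi+q'\xi')\Yb+(q\xi\eta+q'\xi'\eta')\\
&+qq'(\Yb+1)\big(\Xb^2+(\xi+\xi')\Xb+\xi\xi'\big)+qq'(\Xb+1)\big(\Yb^2+(\eta+\eta')\Yb+\eta\eta'\big).
\end{align*}
So $L$ and $qq'XY=qq'(\Xb+1)(\Yb+1)$ are $\CCC$-positive in the alphabets $\Xb,\Yb$. In each of their terms the total degree in $(q,q')$ is positive, and it is at least the degree in $\Xb$ and at least the degree in $\Yb$. Corollary~\ref{cor:G} therefore shows that the part of $G*G'$ of degree $2d$ in $(q,q')$ has the form
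\[
\sum_{|\sigma|,|\tau|\le2d}\phi_{\sigma,\tau}\cdot\Omega[X]s_\sigma[\Xb]\cdot\Omega[Y]s_\tau[\Yb],\qquad\phi_{\sigma,\tau}\in\CCC.
\]
By \eqref{eq:bernstein}, its part of bidegree $(n,m)$ is
\[
\sum_{|\sigma|,|\tau|\le2d}\phi_{\sigma,\tau}\cdot s_{(n-|\sigma|,\,\sigma)}[X]\,s_{(m-|\tau|,\,\tau)}[Y].
\]

For every $\sigma$ in this sum we have $\kappa_2\le n-|\sigma|$. By Lemma~\ref{lem:straighten}, the equality $s_{(n-|\sigma|,\sigma)}=\pm s_\kappa$ can hold only if $(n-|\sigma|,\sigma)=\kappa$, and then the sign is positive. The same applies to $\rho$. Thus the coefficient of $s_\kappa[X]s_\rho[Y]$ lies in $\CCC$. By \eqref{eq:extract} and Lemma~\ref{lem:unimodal}, this Schur function has at least as large a coefficient in $\Phi_d*\Phi_d$ as in $\Phi_{d-1}*\Phi_{d+1}$.

The hypothesis forces $2d\le n\le N$. So Lemma~\ref{lem:gf} gives
\[
\Frob(R_d\otimes R_d)=\Phi_d*\Phi_d,\qquad\Frob(R_{d-1}\otimes R_{d+1})\le\Phi_{d-1}*\Phi_{d+1},
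\]
which proves the first assertion. Finally, if $4d\le n+1$, then every $\kappa\vdash n$ satisfies $\kappa_2\le\lfloor n/2\rfloor\le n-2d$, and likewise for $m$.
\end{proof}

The largest part of a uniformly random partition of $n$ is $O(\sqrt n\log n)$ with high probability~\cite{EL}. So for fixed $\delta>0$ and $d\le(\frac12-\delta)\min\{n,m\}$, Theorem~\ref{thm:low} covers a proportion of the irreducible modules that tends to $1$ as $\min\{n,m\}\to\infty$.

\section{Conclusion}\label{sec:conclusion}

Assume $m\le n$. After Theorems~\ref{thm:long} and~\ref{thm:low} and S.~Li's theorem, Conjecture~\ref{conj:LZ} is open only when
\[
n<2m\qquad\text{and}\qquad d>\max\Big\{m-r,\ \frac{m+1}4\Big\}.
\]
Theorem~\ref{thm:hilb} shows that dimensions give no obstruction there.

The margin in \eqref{eq:numerical} does not persist for individual multiplicities. For $n=m=r$, the multiplicity of $V^{(1^n)}\otimes V^{(1^n)}$ in $R_i\otimes R_j$ is the number of partitions of $n$ with first row $n-i$ and first column $n-j$. This equals $1$ whenever $i+j=n-1$. A proof for square boards must therefore be exact on some isotypic components.

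Lemma~\ref{lem:gf} and Corollary~\ref{cor:G} compute $R_d\otimes R_d$ exactly for all $d\le N/2$. This suggests the following next step.

\begin{problem}
Show that $\Phi_d*\Phi_d-\Phi_{d-1}*\Phi_{d+1}$ is Schur-positive whenever $2d+2\le N$.
\end{problem}

A solution would prove Conjecture~\ref{conj:LZ} in every degree for $r\le|n-m|$, and Rhoades's conjecture for $d\le n/2-1$.

\end{document}
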